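\documentclass{article}

\usepackage{amsmath,amssymb,amsfonts,amsthm}
\title{A Short Proof of the Semigroup Theorem\\ for Generalized Hermitian Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\maketitle

\section{Introduction and preparatory results}

The subject of this note is the main theorem of Bulygin's paper \cite{B} (Theorems 2.4 and 2.8 there). It describes the Weierstrass semigroup and the Riemann--Roch spaces at the infinite place of a generalized Hermitian curve. We prove it directly from the equation of the curve, with no use of the genus, of ramification theory or of telescopic semigroups. This section recalls earlier work and the textbook facts that we need. Section 2 contains the proof, section 3 derives the genus and the generator matrices of the associated codes, and section 4 concludes.

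Let $q$ be a power of a prime $p$ and let $r\ge 2$. Garcia and Stichtenoth \cite{GS} introduced the curve
\begin{equation}\label{curve}
  y+y^q+\dots+y^{q^{r-1}}=\sum_{0\le i<j\le r-1}x^{q^i+q^j}
\end{equation}
over $\mathbb{F}_{q^r}$, which for $r=2$ is the Hermitian curve. They showed that it is absolutely irreducible of genus $q^{r-1}(q^{r-1}-1)/2$, and that $x$ has a single pole $Q_\infty$. For $q=2$ and $r\ge3$, Bulygin proved that the Weierstrass semigroup $WS(Q_\infty)$ is generated by $2^{r-1}$, $2^{r-1}+2^{r-2}$ and $2^r+1$, and that the spaces $\mathcal{L}(sQ_\infty)$ are spanned by monomials in $x$, $y$ and $\theta=x^3+y^2+xy$. Munuera, Sep\'ulveda and Torres \cite[Proposition 2.2]{MST} determined the semigroup for every $q$.

The proof in \cite{B} has three steps.
\begin{enumerate}
\item The genus and the total ramification of $Q_\infty$ are taken from \cite{GS}, where they rest on Artin--Schreier theory.
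\item The pole order of $\theta$ is found by expanding $\theta^{2^{r-1}}$ and cancelling term by term.
\item The three pole orders are shown to form a telescopic sequence. The gap formula for such sequences \cite{KP} is then compared with the genus.
\end{enumerate}
The same plan is used for related curves in \cite{BC,BST} and, as we recall it, in \cite{MST}.\footnote{We did not have the text of \cite{MST} at hand. Its result is quoted from \cite{BC}. The description of its method, and the attribution to it of the function $z$ below, are from memory.}

Our proof rests on two observations. First, a one-line identity shows that $t=x+y/x-(y/x)^q$ has a \emph{simple} pole at infinity. This gives the total ramification and all three pole orders at once. Second, the third generator $z=x^qt$ is, up to sign, a monic polynomial in $y$. Hence the monomials in $x,y,z$ span for reasons of degree, and no gaps have to be counted. The argument is the same for every $q$.

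Several ingredients come from earlier work. The function $z$ is Bulygin's $\theta$ when $q=2$, and for general $q$ we attribute it to \cite{MST}. Computing pole orders from $q^r$-th powers, by means of an identity like (\ref{frob}) below, is the technique of \cite{BC,BST}. Expansion in polynomials that are monic in $y$ is a classical device of Abhyankar and Moh \cite{AM}, applied to Weierstrass semigroups of plane curves by Campillo and Farr\'an \cite{CF}. We use no result of these papers. (The Abhyankar--Moh theorem as stated in \cite{CF} does not apply for $r\ge3$, since $p$ divides both the degree of (\ref{curve}) and its multiplicity at infinity.)

Besides the strict triangle inequality, the proof needs two basic facts about a function field $F/K$ \cite[Theorem 1.1.19, Corollary 1.1.20, Proposition 1.3.3]{S}.
\begin{itemize}
\item[(A)] An element $x\in F$ transcendental over $K$ has a pole, and the sum of $-v_Q(x)\deg Q$ over its poles $Q$ is at most $[F:K(x)]$.
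\item[(B)] If $K\subseteq R\subseteq F$ is a ring and $I$ is a nonzero proper ideal of $R$, then there is a place $P$ with $R\subseteq\mathcal{O}_P$ and $I\subseteq P$.
\end{itemize}
The next proposition is a case of the standard fact that a nonsingular affine curve is normal. We include a proof for completeness.

\begin{proposition}\label{regular}
Let $F=K(x,y)$, where the minimal polynomial $\phi(x,Y)$ of $y$ over $K(x)$ has degree $m$, has coefficients in $K[x]$ and satisfies $\partial\phi/\partial Y=1$. Then the functions that are regular outside the poles of $x$ are exactly the elements of
\[
  K[x,y]=K[x]+K[x]\,y+\dots+K[x]\,y^{m-1}.
\]
\end{proposition}

\begin{proof}
The elements of $K[x,y]$ are integral over $K[x]$, so they are regular wherever $x$ is. Conversely, let $f$ be regular outside the poles of $x$. Write $f=h(x,y)/c(x)$ with polynomials $h,c$, where $\deg_Y h<m$ and $\deg c$ is minimal. Suppose that $c$ has a root $\alpha\in\overline K$.

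The polynomial $\phi(\alpha,Y)$ has $m$ distinct roots $\beta$. For each of them, (B) gives a place $P$ such that $K[x,y]\subseteq\mathcal{O}_P$ and $P\cap K[x,y]$ is the maximal ideal of functions vanishing at $(\alpha,\beta)$. Then $h=cf\in P$, so $h(\alpha,\beta)=0$. Thus $h(\alpha,Y)$ has more roots than its degree allows, and is zero. The minimal polynomial of $\alpha$ can now be cancelled from $h$ and $c$, a contradiction. Hence $c$ is constant.
\end{proof}

\section{The Weierstrass semigroup of the place at infinity}

Let $K$ be any field of characteristic $p$. Let $F=K(x,y)$, where $x$ is transcendental over $K$ and $y$ is a root of (\ref{curve}). We do not assume that (\ref{curve}) is irreducible. Put
\[
  m=q^{r-1},\qquad z=x^{q+1}+x^{q-1}y-y^q .
\]

\begin{lemma}\label{orders}
We have $[F:K(x)]=m$. The function $x$ has a unique pole $Q_\infty$, and this place has degree one. With $\ord=-v_{Q_\infty}$,
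\[
  \ord x=q^{r-1},\qquad \ord y=q^{r-1}+q^{r-2},\qquad \ord z=q^r+1 .
\]
\end{lemma}

\begin{proof}
Let $Q$ be any pole of $x$, and write $\ord=-v_Q$ and $e=\ord x>0$. The two sides of (\ref{curve}) have degrees $m$ in $y$ and $m+m/q$ in $x$. So $Q$ is a pole of $y$, and $\ord y=(1+1/q)e$.

Put $A=x^q+\dots+x^{q^{r-1}}$ and $B=\sum_{1\le i<j\le r-1}x^{q^i+q^j}$. The right side of (\ref{curve}) is $xA+B$, and its $q$-th power is $x^{q^r}A+B$. Subtracting (\ref{curve}) from its $q$-th power therefore gives
\begin{equation}\label{frob}
  y^{q^r}-y=(x^{q^r}-x)A ,
\end{equation}
that is,
\[
  (y/x)^{q^r}=A+\varepsilon,\qquad\text{where }\ \varepsilon=(y-xA)/x^{q^r}.
\]
The function $\varepsilon$ vanishes at $Q$, because $\ord(y-xA)=(m+1)e<q^re$.

Now let $t=z/x^q=x+y/x-(y/x)^q$. Since $A^q-A=x^{q^r}-x^q$, we get
\begin{equation}\label{key}
  t^{q^r}=x^{q^r}+(A+\varepsilon)-(A+\varepsilon)^q=x^q+\varepsilon-\varepsilon^q .
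\end{equation}
Hence $q^r\ord t=qe$, and so $e=m\ord t\ge m$.

On the other hand, $[F:K(x)]\le m$ by (\ref{curve}). By (A), it follows that $Q$ is the only pole of $x$, that $\deg Q=1$, and that $e=[F:K(x)]=m$. Thus $\ord y=m+m/q$, $\ord t=1$ and $\ord z=\ord(x^qt)=q^r+1$.
\end{proof}

\begin{theorem}\label{main}
For every prime power $q$ and every $r\ge2$,
\[
  WS(Q_\infty)=\langle\, q^{r-1},\ q^{r-1}+q^{r-2},\ q^r+1\,\rangle .
\]
For every $s\ge0$, a basis of $\mathcal{L}(sQ_\infty)$ is formed by those monomials
\begin{equation}\label{mon}
  x^iy^jz^k,\qquad i\ge0,\quad 0\le j<q,\quad 0\le k<q^{r-2},
\end{equation}
for which $iq^{r-1}+j(q^{r-1}+q^{r-2})+k(q^r+1)\le s$.
\end{theorem}

\begin{proof}
By Lemma \ref{orders}, equation (\ref{curve}) gives the minimal polynomial of $y$ over $K(x)$, and its derivative in $y$ is $1$. So by Proposition \ref{regular}, the ring $R$ of functions regular outside $Q_\infty$ is $K[x,y]$, and it is spanned over $K[x]$ by $1,y,\dots,y^{m-1}$.

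As a polynomial in $y$ over $K[x]$, the product $y^jz^k$ has degree $j+qk$ and leading coefficient $\pm1$. For $j,k$ as in (\ref{mon}), these degrees run through $0,1,\dots,m-1$. By induction on the degree, the products $y^jz^k$ also span $R$ over $K[x]$. Hence the monomials (\ref{mon}) span $R$ over $K$.

By Lemma \ref{orders},
\begin{equation}\label{digits}
  \ord(x^iy^jz^k)=m\,(i+j+qk)+(jq^{r-2}+k).
\end{equation}
The last bracket lies between $0$ and $m-1$, so it is the remainder modulo $m$. It determines $j$ and $k$, and the quotient then determines $i$. Thus the monomials (\ref{mon}) have pairwise distinct orders. Consequently a nontrivial linear combination of them is nonzero, and its order is the largest order of a monomial occurring in it.

This proves the statement about $\mathcal{L}(sQ_\infty)$. It also shows that every element of $WS(Q_\infty)$ is a sum of copies of $\ord x$, $\ord y$ and $\ord z$. Conversely, every such sum lies in $WS(Q_\infty)$, since $x,y,z\in R$.
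\end{proof}

\begin{remark}
For $q=2$ we have $z=\theta$, and the first assertion is Theorem 2.4 of \cite{B}. Theorem 2.8 of \cite{B} says that $\mathcal{L}(sQ_\infty)$ is spanned by the monomials $x^iy^j\theta^k$ of order at most $s$ with $i,k\ge0$ and $j\in\{0,1\}$. This follows too, as these monomials lie in $\mathcal{L}(sQ_\infty)$ and include our basis.

To obtain a basis, the bound $k<2^{r-2}$ is needed. It is missing from the proof of Theorem 2.8 and from Remark 2.9 in the arXiv version of \cite{B}. For instance, when $r=3$ both $\theta^2$ and $x^3y$ have order $18$, and $\theta^2=x^3y+x^2\theta+xy+\theta+y$.
\end{remark}

\section{Application to the genus and to GH-codes}

The facts from \cite{GS} and \cite{KP} on which the proof in \cite{B} depends, for this curve and this semigroup, are now consequences of section 2.

\begin{corollary}
The curve (\ref{curve}) is absolutely irreducible, its genus is $g=q^{r-1}(q^{r-1}-1)/2$, and $WS(Q_\infty)$ is symmetric.
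\end{corollary}

\begin{proof}
Lemma \ref{orders} with $K$ algebraically closed gives absolute irreducibility. We count the gaps by residue classes modulo $m$, as is usual with Ap\'ery sets. By (\ref{digits}), the class of $jq^{r-2}+k$ contains exactly $j+qk$ gaps. The Weierstrass gap theorem, which says that a place of degree one has exactly $g$ gaps, gives
\[
  g=0+1+\dots+(m-1)=m(m-1)/2 .
\]
The largest gap is $m(m-2)+(m-1)=2g-1$, so the semigroup is symmetric.
\end{proof}

Now take $K=\mathbb{F}_{q^r}$, and let $T$ be the set of solutions $(\alpha,\beta)\in K^2$ of (\ref{curve}). On $K$, the left side of (\ref{curve}) is the trace to $\mathbb{F}_q$, and the right side is fixed by the $q$-th power map. Hence $|T|=q^{2r-1}$. The generalized Hermitian code $GH_s$ of \cite{B} is obtained by evaluating $\mathcal{L}(sQ_\infty)$ on $T$. The following is Proposition 3.4 of \cite{B}, for arbitrary $q$.

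\begin{corollary}
For $0\le s<q^{2r-1}$, the vectors
\[
  \bigl(\alpha^i\beta^j(\alpha^{q+1}+\alpha^{q-1}\beta-\beta^q)^k\bigr)_{(\alpha,\beta)\in T},
\]
with $(i,j,k)$ as in Theorem \ref{main}, are the rows of a generator matrix of $GH_s$.
\end{corollary}

\begin{proof}
A nonzero element of $\mathcal{L}(sQ_\infty)$ has at most $s<|T|$ zeros. So evaluation is injective, and it carries the basis of Theorem \ref{main} to a basis of $GH_s$.
\end{proof}

\section{Conclusion}

The semigroup is due to Bulygin for $q=2$, and to Munuera, Sep\'ulveda and Torres in general. What this note contributes is the proof. Identity (\ref{key}) replaces the analysis of the ramification and the term-by-term expansion, and a comparison of degrees in $y$ replaces the genus computation and the theory of telescopic semigroups. The proof holds for all $q$, all $r\ge2$ and all constant fields of characteristic $p$, and it yields the genus as a corollary.

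\end{document}
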